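\documentclass[a4paper,10pt]{article}

\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\mfm}{\mathfrak{m}}
\newcommand{\ve}{\varepsilon}
\newcommand{\pinf}{1/p^{\infty}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\title{Zero sets on the perfectoid disc and tilts of hypersurfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Gleason showed that the zeros of a non-zero function on the perfectoid unit disc form a profinite set, and Bhatt and Scholze showed that tilting preserves Zariski closed subsets. We determine the proper Zariski closed subsets of the disc: they are the compact sets of logarithmic capacity zero, and each is defined by two equations. We also prove that tilting does not preserve hypersurfaces. Apart from unions of coordinate hyperplanes, no rigid analytic hypersurface of a polydisc in characteristic zero tilts to the zero set of a single perfectoid function.
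\end{abstract}

\tableofcontents

\section{Introduction}

Let $K$ be an algebraically closed field, complete for a non-trivial real valuation, with residue characteristic $p>0$. Let $C=K^{\flat}$ be its tilt, so that $C=K$ if $K$ has characteristic $p$. The ring of functions on the perfectoid unit disc over $K$ is $R_K=K\langle T^{\pinf}\rangle$, and the set of $K$-points of this disc is $\D=\cO_C$. A subset of $\D$ is {\it Zariski closed} if it is the common zero set of an ideal of $R_K$. It is a {\it hypersurface} if it is the zero set of one non-zero element.

On the rigid analytic closed disc a non-zero function has finitely many zeros, and on the open disc zero sets were described by Lazard \cite{La}. On the perfectoid disc much larger sets occur. In characteristic zero, for example, $T-1$ vanishes on the Cantor set $\ve^{\Z_p}$, where $\ve=(1,\zeta_p,\zeta_{p^2},\dots)\in C$. Zariski closed subsets of perfectoid spaces were introduced in \cite[Section 2.2]{Sc2}. Bhatt and Scholze \cite[Theorem 7.4 and Remark 7.5]{BS} proved that an affinoid perfectoid space and its tilt have the same Zariski closed subsets. For the disc, Gleason \cite[proof of Proposition 3.2]{Gl} showed that the zero locus of a non-zero function is a profinite set of $K$-points.

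These results leave two questions, to which we know no earlier answer. Which profinite sets occur? Is the tilt of a hypersurface again a hypersurface? This paper settles both. The answer to the first depends only on the metric of the set.

\begin{theorem}[= Theorem \ref{MT}]
For a subset $Z\subset \D$, the following are equivalent.
\begin{itemize}
\item[$(1)$] $Z$ is compact and has logarithmic capacity zero.
\item[$(2)$] $Z$ is Zariski closed and $Z\ne \D$.
\item[$(3)$] $Z$ is compact, and every continuous function $Z\to K$ extends to an element of $R_K$.
\end{itemize}
Such a set is the common zero set of two elements of $R_K$.
\end{theorem}

\noindent
For $Z=\ve^{\Z_p}$ and $K=\mathbb{C}_p$, property (3) is the surjectivity of the $p$-adic Fourier transform, due to Fresnel and de Mathan \cite{FM}. The implication from (2) to (3) can also be deduced from \cite{BS} and \cite{Gl}. The new point is the criterion (1). It decides, for instance, which orbits of compact groups are Zariski closed.

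\begin{corollary}[= Corollary \ref{orbits} (1)]
Let $\mathcal{G}$ be a one-dimensional formal group of finite height $h$ over $\overline{\F}_p$. A finitely generated $\Z_p$-submodule of $\mathcal{G}(\mfm_C)$ is Zariski closed if its rank is at most $h$, and Zariski dense otherwise.
\end{corollary}

The second question arises from Scholze's proof of the weight-monodromy conjecture for complete intersections \cite[Sections 8 and 9]{Sc1}. There a hypersurface in characteristic zero is pulled back to the tilt, and the result is approximated by hypersurfaces in characteristic $p$. Since the pull-back is Zariski closed by \cite{BS}, one may hope to replace these approximations by one exact perfectoid equation. This is possible only in the trivial cases.

\begin{theorem}[= Theorem \ref{HT}]
Suppose that $K$ has characteristic zero, and let $0\ne P\in K\langle T_1,\dots,T_d\rangle$. The set $\{z\in \D^d\mid P(z_1^{\sharp},\dots,z_d^{\sharp})=0\}$ is the zero set of one element of $C\langle x_1^{\pinf},\dots,x_d^{\pinf}\rangle$ if and only if $P$ is a unit times a monomial.
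\end{theorem}

\noindent
In particular, $\ve^{\Z_p}$ needs one equation in characteristic zero and exactly two in characteristic $p$. We deduce the theorem from a classification of the divisors supported on $\ve^{\Z_p}$ in characteristic $p$ (Theorem \ref{DT}).

Both proofs use that Frobenius rescales valuations. In the first, taking roots makes the norm of an approximate idempotent almost $1$. In the second, taking powers improves a congruence until it can be read in a group algebra of characteristic zero. The divisor is then recovered from the action of the cyclotomic Galois group. This last step borrows Tate's normalized traces \cite{Ta}, and the principle that analytic vectors undo a completion \cite{BC}.

\vspace{5mm}
\noindent
{\bf Notation :}
We write $v$ for the valuations of $K$ and $C$, normalized so that $v(z^{\sharp})=v(z)$. The letter $q$ denotes a power of $p$. Exponents of variables lie in $\Z[1/p]_{\ge 0}$. For $z\in\D$ and $s\ge 0$, we call $D(z,s)=\{y\in \D\mid v(y-z)\ge s\}$ a {\it disc of depth $s$}.

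\section{Preliminary}

We set up a theory of divisors in characteristic $p$. The main point for later use is that a suitably normalized function is determined by its divisor.

\subsection{Basic notation}

An element of $R_K$ is a series $f=\sum c_aT^a$ such that, for each $N$, only finitely many $c_a$ satisfy $v(c_a)<N$. Its value at $z\in \D$ is $f(z)=\sum c_a(z^a)^{\sharp}$, which is continuous in $z$. Let $Z(f)\subset \D$ be its zero set. For $f\ne 0$ put
$$
v(f)=\min_a v(c_a),\qquad \deg f=\max\{a\mid v(c_a)=v(f)\}.
$$
Both quantities are additive in products. Hence $R_K$ is a domain, and its units are the elements of degree $0$. A unit $u$ satisfies $v(u(z))=v(u)$ for all $z\in \D$.

We write $R=C\langle x^{\pinf}\rangle$ for the tilt of $R_K$. The multiplicative map $\sharp\colon R\to R_K$ satisfies $v(g^{\sharp})=v(g)$ and $g^{\sharp}(z)=g(z)^{\sharp}$. If $v(g)=0$, then $g$ and $g^{\sharp}$ have the same reduction. In characteristic $p$ the map $\sharp$ is the identity. We use Scholze's approximation lemma in the following form.

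\begin{proposition}[\cite{Sc1}, Corollary 6.7 (i)]
\label{approx}
For $f\in R_K$ and $N>0$, there is $g\in R$ such that
$v((f-g^{\sharp})(\xi))>\min\{v(f(\xi)),N\}$
at every point $\xi$ of the Berkovich spectrum of $R_K$.
\end{proposition}

\subsection{Monic elements and divisors}

An element of $R$ is {\it monic} if it has the form $x^m+\sum_{a<m}c_ax^a$ with $c_a\in \cO_C$. It is {\it finite} if it has finitely many terms. Some $q$-th power of a finite monic element is a monic polynomial. Thus a finite monic element is a product $\prod (x-z)^{n_z}$ over finitely many roots $z\in \D$, with multiplicities $n_z\in \Z[1/p]_{>0}$.

\begin{lemma}
\label{prep}
Every non-zero $f\in R$ is a unit times a monic element.
\end{lemma}

\begin{proof}
This is the usual proof of Weierstrass preparation. Let $m=\deg f$, and scale $f$ so that the coefficient of $x^m$ is $1$. Choose a finite monic $f_0$ of degree $m$ with $v(f-f_0)>0$. Let $R_{<m}$ be the space of series whose exponents are all less than $m$. Euclidean division in the rings $\cO_C[x^{1/q}]$ shows that $(u,g)\mapsto uf_0+g$ is an isometric bijection $R\oplus R_{<m}\to R$. The same therefore holds with $f$ in place of $f_0$. Write $x^m=uf+g$. Then $uf$ is monic of degree $m$, so $\deg u=0$.
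\end{proof}

\begin{lemma}
\label{bezout}
Let $g_1,g_2$ be finite monic, and put $m=\deg g_1+\deg g_2$. Let $0\neq\lambda\in \cO_C$ satisfy $v(z_1-z_2)\le v(\lambda)$ for all roots $z_1$ of $g_1$ and $z_2$ of $g_2$. Then $\lambda^m$ lies in the ideal $(g_1,g_2)$ of $\cO_C[x^{\pinf}]$.
\end{lemma}

\begin{proof}
After applying a power of Frobenius we may assume that $g_1,g_2$ are polynomials. We use induction on $m$. The claim is trivial if $g_1=1$ or $g_2=1$. Otherwise write $g_i=(x-z_i)g_i'$. By induction $\lambda^{m-1}$ lies in both $(g_1',g_2)$ and $(g_1,g_2')$. Hence $(g_1,g_2)$ contains $(x-z_1)\lambda^{m-1}$ and $(x-z_2)\lambda^{m-1}$, and their difference divides $\lambda^m$.
\end{proof}

For $0\ne f\in R$ and a disc $D=D(z,v(\lambda))$ with $0\ne\lambda\in \cO_C$, we put
$$
\mu_f(D)=\deg f(z+\lambda x).
$$
This does not depend on $z$ and $\lambda$, and it does not change when $f$ is multiplied by a unit. We call $\mu_f$ the {\it divisor} of $f$.

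If $g$ is finite monic of degree $m$, then $\mu_g(D)$ is the total multiplicity of its roots in $D$, and $v(g(z+\lambda x))\le mv(\lambda)$. Therefore, for discs $D$ of depth $s=v(\lambda)$,
\begin{equation}
\label{stable}
v(f-g)>ms\quad \Longrightarrow\quad \mu_f(D)=\mu_g(D).
\end{equation}

\begin{proposition}
\label{factor}
Let $f$ be monic of degree $m$, and let $s=v(\lambda)$ with $0\neq\lambda\in\mfm_C$.

\noindent
$(1)$ A disc $D$ of depth $s$ meets $Z(f)$ if and only if $\mu_f(D)>0$. There are finitely many such discs $D_1,\dots,D_r$, and the numbers $m_i=\mu_f(D_i)$ have sum $m$.

\noindent
$(2)$ We have $f=f_1\cdots f_r$, where $f_i$ is monic and, for any $z_i\in D_i$,
\begin{equation}
\label{newton}
f_i=\sum_{0\le a\le m_i}c_a(x-z_i)^{m_i-a},\qquad c_0=1,\quad v(c_a)\ge sa,\quad c_a\to 0.
\end{equation}
Moreover $Z(f_i)=Z(f)\cap D_i$.
\end{proposition}

\begin{proof}
By \eqref{stable}, finitely many discs $D_1,\dots,D_r$ of depth $s$ have $m_i=\mu_f(D_i)>0$, and $\sum m_i=m$.

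Let $g,g'$ be finite monic of degree $m$, with $v(f-g)\ge N$ and $v(f-g')\ge N$, where $N>ms$. Write $g=\prod g_i$ and $g'=\prod g_i'$, where $g_i$ and $g_i'$ collect the roots in $D_i$. Both have degree $m_i$. By Lemma \ref{bezout} we have $\lambda^m=ug_i+w\,g'/g_i'$ with $u,w$ integral. Multiplying by $g_i'$ gives
$$
\lambda^m(g_i'-g_i)\equiv w(g'-g)\pmod{g_i}.
$$
The left side has all its exponents less than $m_i$, so it is the remainder of the right side on division by $g_i$. Thus $v(g_i'-g_i)\ge N-ms$.

It follows that $g_i$ converges to a monic $f_i$ as $g\to f$, and $f=\prod f_i$. Each $g_i$ has an expansion \eqref{newton}, and hence so does $f_i$. This expansion gives $v(f_i(y))=m_iv(y-z_i)$ for $y\notin D_i$. Hence $Z(f_i)\subset D_i$.

It remains to find a zero of $f$ in $D_i$. By \eqref{stable}, a disc with $\mu_f>0$ contains discs of arbitrarily large depth with $\mu_f>0$. A nested sequence of such discs shrinks to a point $z\in D_i$. If $f(z)\ne 0$, then $f(z+\lambda' x)$ has degree $0$ for $v(\lambda')$ large, which is a contradiction.
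\end{proof}

In particular $Z(f)$ is closed and totally bounded, hence compact. The expansion \eqref{newton} remains valid over any complete extension $C'$ of $C$. Hence, for $y\in \cO_{C'}\smallsetminus Z(f)$ and $s$ large enough,
\begin{equation}
\label{potential}
v(f(y))=\sum_i m_i\,v(y-z_i),\qquad z_i\in Z(f)\cap D_i.
\end{equation}

\subsection{Rigidity of monic elements}

\begin{proposition}
\label{unique}
If $f,g\in R$ are monic and $v(f(y))=v(g(y))$ for all $y\in \D$, then $f=g$.
\end{proposition}

\begin{proof}
Put $m=\deg f$. We claim that $\deg h\ge m$ for every non-zero $h\in R$ such that $v(h(y))\ge v(f(y))$ on $\D$. Granting this, $f$ and $g$ have the same degree by symmetry. If $f-g$ were non-zero, it would have degree less than $m$, contrary to the claim.

To prove the claim we may assume $m>0$. Write $h=uh_1$ with $u$ a unit and $h_1$ monic of degree $m'$. Put $b=v(u)$. Evaluating at a point where $v(h_1(y))=0$, we see that $b\ge 0$. Let $N>0$ lie in the value group. Choose $q$ and monic polynomials $P,Q\in\cO_C[x]$, of degrees $mq$ and $m'q$, such that $v(f^q-P)\ge qN$ and $v(h_1^q-Q)\ge qN$.

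Since the residue field is infinite, there is $\lambda$ with $v(\lambda)=qN$ such that $v(P(z)-\lambda)\le qN$ for every root $z$ of $Q$. At each root $y$ of $P-\lambda$ we have $v(f(y))\ge N$, and hence $v(Q(y))\ge q(N-b)$. Computing the resultant of $P-\lambda$ and $Q$ in two ways gives
$$
mq\cdot q(N-b)\le m'q\cdot qN.
$$
Letting $N\to\infty$, we obtain $m\le m'$.
\end{proof}

\begin{corollary}
\label{descent}
Let $F\subset C$ be a closed perfect subfield on which $v$ is non-trivial. If $f$ is monic and $Z(f)\subset F$, then $f$ has coefficients in $\cO_F$.
\end{corollary}

\begin{proof}
Suppose that a coefficient $c$ of $f$ is not in $F$. Then $b=c\otimes 1-1\otimes c$ is non-zero in $C\otimes_FC$. The tensor product seminorm on this ring is a norm \cite[Section 3.2]{Gr}. Since $F$ and $C$ are perfect, Frobenius is bijective on the ring and $\|b^q\|=\|b\|^q$. Thus $b$ has positive spectral radius, and some bounded multiplicative seminorm is non-zero on $b$ \cite[Theorem 1.3.1]{Be}.

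We obtain a complete algebraically closed field $C'$ and isometric embeddings $\iota_1,\iota_2\colon C\to C'$ which agree on $F$ but not on $c$. By \eqref{potential}, the monic elements $\iota_1f$ and $\iota_2f$ have the same valuation at every point of $\cO_{C'}$. This contradicts Proposition \ref{unique} over $C'$.
\end{proof}

\section{Zariski closed subsets and capacity}

In this section $K$ has arbitrary characteristic.

\subsection{Capacity}

\begin{definition}
For a compact set $Z\subset \D$, put
$$
E(Z)=\sup_g\ \frac{1}{\deg g}\,\inf_{z\in Z}v(g(z)),
$$
where $g$ runs through the non-constant monic polynomials in $\cO_C[x]$. The {\it capacity} of $Z$ is $\exp(-E(Z))$.
\end{definition}

This is the Chebyshev constant of $Z$, which equals its logarithmic capacity and its transfinite diameter \cite[Chapter 6]{BR}. We use only the definition above.

By Frobenius, $g$ may equally run through the finite monic elements of positive degree. If $Z\neq\emptyset$, we may also require the roots of $g$ to lie in $Z$. Indeed, if $a'$ is a point of $Z$ nearest to $a$, then $v(z-a')\ge v(z-a)$ for all $z\in Z$.

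\subsection{Main Results}

\begin{theorem}
\label{MT}
For a subset $Z\subset \D$, the following are equivalent.
\begin{itemize}
\item[$(1)$] $Z$ is compact and has capacity zero.
\item[$(2)$] $Z$ is Zariski closed and $Z\ne \D$.
\item[$(3)$] $Z$ is compact, and every continuous function $Z\to K$ extends to an element of $R_K$.
\end{itemize}
If these hold, then $Z=Z(f)\cap Z(g)$ for some $f,g\in R_K$.
\end{theorem}

Thus the Zariski closure of any subset of $\D$ is either its topological closure or the whole disc. We derive the theorem from two propositions, which are proved in the next subsection.

\begin{proposition}
\label{polar}
If $0\ne f\in R_K$, then $Z(f)$ is compact and has capacity zero.
\end{proposition}

\begin{proposition}
\label{interp}
Let $Z$ be compact of capacity zero, and let $\delta>0$. Every continuous $\varphi\colon Z\to K$ extends to some $g\in R_K$ with $v(g)\ge \inf_Z v(\varphi)-\delta$.
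\end{proposition}

\begin{proof}[Proof of Theorem \ref{MT}]
The propositions show that (2) implies (1) and that (1) implies (3).

Assume (3). If $Z$ has at most one point, then (1) is clear. Otherwise the ring of continuous functions on $Z$ has zero divisors. Since $R_K$ is a domain, some $f\ne 0$ vanishes on $Z$, and (1) follows from Proposition \ref{polar}.

Assume (1), with $Z\neq\emptyset$. As $\D$ is not compact, there is $y\in \D\smallsetminus Z$. The polynomials $(x-y)g$ show that $Z\cup\{y\}$ has capacity zero. Hence some $f\in R_K$ vanishes on $Z$ and has $f(y)=1$. Fix $0\ne \varpi\in \mfm_K$. Define $\varphi$ on $Z(f)$ by $\varphi=0$ on $Z$, and elsewhere by
$$
\varphi(z)=\varpi^{n(z)},\qquad n(z)=\Big\lfloor \max_{w\in Z}v(z-w)\Big\rfloor.
$$
This function is continuous. By the two propositions it extends to some $g\in R_K$. Then $Z=Z(f)\cap Z(g)$, which gives (2) and the last assertion.
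\end{proof}

\subsection{Zero sets and interpolation}

\begin{proof}[Proof of Proposition \ref{polar}]
We may assume that $v(f)=0$ and $m=\deg f>0$. Let $N>0$, and take $g\in R$ as in Proposition \ref{approx}. At the Gauss point we get $v(f-g^{\sharp})>0$, so $v(g)=0$ and $\deg g=m$. At a point $z\in Z(f)$ we get $v(g(z))\ge N$. By Lemma \ref{prep} and truncation, we may replace $g$ by a finite monic element with the same properties.

Every $z\in Z(f)$ then lies in $D(a,N/m)$ for one of the finitely many roots $a$ of $g$. Since $N$ is arbitrary, the closed set $Z(f)$ is totally bounded, hence compact. Moreover $E(Z(f))\ge N/m$ for every $N$.
\end{proof}

\begin{remark}
The same estimate puts any Berkovich point at which $f$ vanishes in discs of arbitrarily large depth. Such a point is therefore a $K$-point, as was shown in \cite{Gl}. So nothing is lost by working with $\D$ in place of the whole spectrum.
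\end{remark}

\begin{lemma}
\label{idem}
Let $Z$ be compact of capacity zero, let $U\subset Z$ be open and closed, and let $\delta>0$. There is $e\in R$ with $v(e)\ge -\delta$ and $v(e(z)-1_U(z))\ge 1$ for all $z\in Z$.
\end{lemma}

\begin{proof}
We may assume $Z\ne\emptyset$. Choose $s=v(\lambda)>0$ such that $v(z-z')\le s$ for all $z\in U$ and $z'\in Z\smallsetminus U$. Let $M>2s$. There is a finite monic $g$ of degree $m>0$, with roots in $Z$, such that $v(g(z))\ge Mm$ on $Z$. Replacing $g$ by $g^{p^j}$ for a suitable $j\in \Z$, we may assume
$$
\frac{\delta}{ps}<m\le \frac{\delta}{s}.
$$
Write $g=g_1g_2$, where $g_1$ has its roots in $U$ and $g_2$ has its roots in $Z\smallsetminus U$. By Lemma \ref{bezout} we have $1=u_1g_1+u_2g_2$ with $v(u_i)\ge -sm\ge-\delta$. Put $e=u_2g_2$.

For $z\in U$ we have $v(g_2(z))\le sm$. Hence $v(g_1(z))\ge (M-s)m$, and so $v(1-e(z))\ge (M-2s)m$. In the same way $v(e(z))\ge (M-2s)m$ for $z\in Z\smallsetminus U$. Finally $(M-2s)m>(M-2s)\delta/(ps)$, which is at least $1$ when $M$ is large.
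\end{proof}

\begin{proof}[Proof of Proposition \ref{interp}]
Put $\kappa=\min\{1,v(p)\}$, with $v(p)$ computed in $K$. For $e$ as in Lemma \ref{idem}, we have $v(e^{\sharp})\ge-\delta$, and $v(e^{\sharp}(z)-1_U(z))\ge \kappa$ on $Z$.

Suppose that $v(\varphi)\ge b$ on $Z$. Choose a locally constant function $\sum_i\varphi(z_i)1_{U_i}$ whose difference from $\varphi$ has valuation at least $b+\kappa$. Replace each $1_{U_i}$ by the corresponding $e_i^{\sharp}$. This gives $g_0\in R_K$ with $v(g_0)\ge b-\delta$ and $v(\varphi-g_0)\ge b+\kappa$ on $Z$. Repeating the step with the remainder, we obtain $g_0,g_1,\dots$ with $v(g_j)\ge b+j\kappa-\delta$. Their sum is the required extension.
\end{proof}

\subsection{Orbits of compact groups}

\begin{lemma}
\label{homog}
Suppose that a compact group acts continuously, transitively and isometrically on $Z\subset\D$. Let $N(s)$ be the number of discs of depth $s$ that meet $Z$. Then $E(Z)=\int_0^{\infty}ds/N(s)$.
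\end{lemma}

\begin{proof}
Let $\nu$ be the invariant probability measure on $Z$. For $a\in \D$,
$$
\int_Z v(z-a)\,d\nu(z)=\int_0^{\infty}\nu(D(a,s))\,ds\le \int_0^{\infty}\frac{ds}{N(s)}.
$$
Summing over the roots of a polynomial gives the upper bound for $E(Z)$. Conversely, let $g$ have one simple root in each disc of depth $S$ that meets $Z$. For $z\in Z$ and $s\le S$, the disc $D(z,s)$ contains $N(S)/N(s)$ of these roots. Hence $v(g(z))\ge \deg g\cdot\int_0^S ds/N(s)$.
\end{proof}

\begin{corollary}
\label{orbits}
$(1)$ Let $\mathcal{G}$ be a one-dimensional formal group of finite height $h$ over $\overline{\F}_p$, and let $\Lambda\subset\mathcal{G}(\mfm_C)$ be a finitely generated $\Z_p$-submodule of rank $r$. Then $\Lambda$ is Zariski closed if $r\le h$, and Zariski dense if $r>h$.

\noindent
$(2)$ Let $k\subset C$ be a finite field, let $v(\varpi)=1$, and let $\Gamma$ be a closed group of continuous $k$-automorphisms of $k(\!(\varpi)\!)\subset C$. Put $\Gamma_i=\{\sigma\in\Gamma\mid v(\sigma\varpi-\varpi)\ge i+1\}$. The orbit $\Gamma\varpi$ is Zariski closed if the Herbrand function $\phi_{\Gamma}(y)=\int_0^y di/[\Gamma:\Gamma_i]$ is unbounded, and Zariski dense otherwise.
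\end{corollary}

\begin{proof}
(1) Translations in $\mathcal{G}$ are isometries, and $v([p]z)=p^hv(z)$. On the compact set $\Lambda\smallsetminus p\Lambda$, the valuation lies between two positive constants. Hence $N(s)$ lies between two positive multiples of $s^{r/h}$ for $s\ge1$. Now apply Lemma \ref{homog} and Theorem \ref{MT}.

(2) We have $N(s)=1$ for $s\le 1$ and $N(s)=[\Gamma:\Gamma_{s-1}]$ for $s\ge 1$. Thus $E(\Gamma\varpi)=1+\sup\phi_{\Gamma}$.
\end{proof}

\section{Hypersurfaces and tilting}

We now show that the two equations in Theorem \ref{MT} cannot in general be reduced to one.

\subsection{Statements of the theorems}

Fix any $\ve\in 1+\mfm_C$ with $\ve\ne 1$. Put $Y=\ve-1$, and normalize $v$ by $v(Y)=1$. Then $D(\ve^a,p^n)\cap \ve^{\Z_p}=\ve^{a+p^n\Z_p}$ for $a\in \Z_p$ and $n\ge 0$. If $0\ne f\in R$ and $Z(f)\subset\ve^{\Z_p}$, we put
$$
\mu_f(a+p^n\Z_p)=\mu_f(D(\ve^a,p^n)).
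$$
By \eqref{stable} and Proposition \ref{factor}, this is a {\it distribution}, that is, a finitely additive function on the compact open subsets of $\Z_p$.

\begin{theorem}
\label{DT}
Let $\mu$ be a distribution on $\Z_p$ with values in $\Z[1/p]_{\ge 0}$. Then $\mu=\mu_f$ for some non-zero $f\in R$ with $Z(f)\subset \ve^{\Z_p}$ if and only if
\begin{equation}
\label{growth}
p^n\mu(a+p^n\Z_p)\to 0\quad\text{in }\Q_p\text{ as }n\to\infty,\text{ uniformly in }a.
\end{equation}
For every such $f$, the set $Z(f)$ has Haar measure zero in $\ve^{\Z_p}$.
\end{theorem}

\begin{theorem}
\label{HT}
Suppose that $K$ has characteristic zero, and let $0\ne P\in K\langle T_1,\dots,T_d\rangle$. The set $\{z\in \D^d\mid P(z_1^{\sharp},\dots,z_d^{\sharp})=0\}$ is the zero set of one element of $C\langle x_1^{\pinf},\dots,x_d^{\pinf}\rangle$ if and only if $P$ is a unit times a monomial.
\end{theorem}

\subsection{Some remarks}

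\begin{remark}
Condition \eqref{growth} is the growth condition familiar from the construction of $p$-adic $L$-functions \cite{AV}. The Haar distribution just fails it.
\end{remark}

\begin{remark}
The obstruction is local. Let $f$ be a non-zero perfectoid function on a smaller disc $D(z,v(\lambda))$. Apply Lemma \ref{prep} in the coordinate $(x-z)/\lambda$. The resulting monic element has bounded exponents, so it lies in $R$, and it has no zeros outside the smaller disc. Hence $\ve^{\Z_p}$ is not defined by one equation over $C$ near any of its points.
\end{remark}

\begin{remark}
Being a hypersurface is not a metric property. Choose $\varpi\in C$ with $v(\varpi)=1-1/p$, and put $f=\sum_{n\ge 0}\varpi^nx^{1/p^n}$. Then $\mu_f(D(0,s))=1$ for $s\le 1$, and $\mu_f(D(0,s))=p^{-n}$ for $p^{n-1}<s\le p^n$ and $n\ge 1$. Since $f$ is additive, $Z(f)$ is a group and $\mu_f$ is invariant under it. Proposition \ref{factor} now shows that $Z(f)$ is isometric to $\ve^{\Z_p}$. We do not have a description of all hypersurfaces among the sets of capacity zero.
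\end{remark}

\subsection{Moments}

We first recall the Teichm\"uller construction. Let $P_0$ be a perfect $\F_p$-algebra, let $B$ be a $p$-adically complete ring, and let $P_0\to B/pB$ be a ring homomorphism. It has a unique multiplicative lift $[\,\cdot\,]\colon P_0\to B$. This lift is given by $[h]=\lim_j \tilde h_j^{p^j}$, where $\tilde h_j$ lifts the image of $h^{1/p^j}$. It is functorial in these data.

Let $F\subset C$ be the completed perfection of $\F_p(\!(Y)\!)$. For $n\ge 0$, let $A_n$ be the $p$-adic completion of the group ring $\Z_p[\Q_p/p^n\Z_p]$. We write $e(y)$ for its basis elements, and give $A_n[1/p]$ the supremum norm in this basis. The rule $e(y)\mapsto \ve^y$ gives an isomorphism
$$
A_n/pA_n\simeq \cO_F/Y^{p^n}\cO_F.
$$
For $k\in \Z_p$, let $\sigma_k$ be the endomorphism $e(y)\mapsto e(ky)$ of $A_n$. For each $b\in A_n[1/p]$, the map $k\mapsto \sigma_kb$ is continuous on $\Z_p$. For integers $k\ge 1$ we also write $\sigma_k$ for the endomorphism $\ve^y\mapsto\ve^{ky}$ of $\cO_F$. It is an isometric automorphism if $p\nmid k$, and $\sigma_p$ is Frobenius.

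Let $\cP$ be the $Y$-adic completion of $\bigcup_q\cO_F[\![t^{1/q}]\!]$. Let $\cB_n$ be the $p$-adic completion of $\bigcup_qA_n[\![t^{1/q}]\!]$. Then $\cP$ is perfect and $\cP/Y^{p^n}\cP=\cB_n/p\cB_n$, so we have a lift $[\,\cdot\,]\colon \cP\to\cB_n$.

Let $\cP_1$ be the multiplicative group of elements of $\cP$ with constant term $1$. For $h\in \cP_1$, the series $[h]$ has constant term $1$. Hence $[h]-1$ has norm less than $1$ for the norm $\|\sum b_at^a\|=\sup_a\|b_a\|2^{-a}$, and $\log[h]$ converges for this norm.

\begin{definition}
For $h\in\cP_1$ and an integer $k\ge 1$, the {\it moment} $M_k(h)=M_k^{(n)}(h)\in A_n[1/p]$ is $-k$ times the coefficient of $t^k$ in $\log [h]$.
\end{definition}

Each $M_k$ is a homomorphism from $\cP_1$ to the additive group of $A_n[1/p]$. By functoriality, the projection $A_{n+1}\to A_n$ sends $M_k^{(n+1)}(h)$ to $M_k^{(n)}(h)$.

\begin{lemma}
\label{moments}
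Let $h\in \cP_1$.

\noindent
$(1)$ If $h\in 1+t\cO_F[\![t]\!]$, then $M_k(h)\in A_n$. Moreover $M_k(1-t)=1$.

\noindent
$(2)$ If $h\equiv 1\bmod Y^{p^n}$, then $M_k(h)\in A_n$.

\noindent
$(3)$ For $a\in \Z$, we have $M_k(h(\ve^at))=e(ka)M_k(h)$.

\noindent
$(4)$ We have $M_{pk}(h)=\sigma_pM_k(h)$.
\end{lemma}

\begin{proof}
(1) Lift the image of $h^{1/p^j}$ to $g_j(t^{1/p^j})$, where $g_j\in 1+uA_n[\![u]\!]$. Then $\log[h]=\lim_j p^j\log g_j(t^{1/p^j})$. Thus $M_k(h)$ is the limit of the coefficients of $u^{kp^j}$ in $-ug_j'(u)/g_j(u)$. These coefficients lie in $A_n$. For $h=1-t$ we take $g_j=1-u$, and they are all equal to $1$.

(2) We have $[h]\in 1+p\cB_n$, so $\log[h]\in\cB_n$.

(3) Apply functoriality to the substitution $t^b\mapsto e(ab)t^b$.

(4) Apply $\log[\,\cdot\,]$ to $h(t)^p=(\sigma_ph)(t^p)$, and compare the coefficients of $t^{pk}$.
\end{proof}

Now let $f$ be monic of degree $m$ with $Z(f)\subset \ve^{\Z_p}$. By Corollary \ref{descent} its coefficients lie in $\cO_F$. We may therefore define
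$$
f^*(t)=t^mf(1/t)\in \cP_1.
$$
The map $f\mapsto f^*$ is multiplicative. The next lemma uses that $\sigma_k$ acts on the zeros of $f$ as the $k$-th power map.

\begin{lemma}
\label{equiv}
We have $M_k(f^*)=\sigma_kM_1(f^*)$ for all integers $k\ge 1$.
\end{lemma}

\begin{proof}
By Lemma \ref{moments} (4), we may assume $p\nmid k$. Consider the monic elements
$$
(\sigma_kf)(x^k)\qquad\text{and}\qquad \prod_{\zeta^k=1}\zeta^mf(x/\zeta).
$$
Let $y\in \D$ satisfy $y^k\notin\ve^{\Z_p}$. Factor $f$ as in Proposition \ref{factor}, with $s$ large and $z_i\in Z(f)$. The factors have coefficients in $\cO_F$ by Corollary \ref{descent}, and $\sigma_kz_i=z_i^k$. By \eqref{newton}, the valuations of our two elements at $y$ are
$$
\sum_im_i\,v(y^k-z_i^k)\qquad\text{and}\qquad \sum_i\sum_{\zeta^k=1}m_i\,v(y-\zeta z_i).
$$
These are equal. Such $y$ are dense in $\D$, so the two elements coincide by continuity and Proposition \ref{unique}. Consequently
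$$
(\sigma_kf^*)(t^k)=\prod_{\zeta^k=1}f^*(\zeta t).
$$
Tensor $\cP$ with the finite field generated by the $k$-th roots of unity, and tensor $\cB_n$ with the Witt ring of that field. Apply $\log[\,\cdot\,]$. The coefficient of $t^k$ is $-\sigma_kM_1(f^*)$ on the left and $-M_k(f^*)$ on the right.
\end{proof}

\subsection{The first moment and the divisor}

\begin{lemma}
\label{near}
Let $n\ge 1$, and let $f$ be monic of degree $m$ with $Z(f)\subset\ve^{p^{n+1}\Z_p}$. Then $M_1^{(n-1)}(f^*)=m$.
\end{lemma}

\begin{proof}
Put $h=f^*/(1-t)^m$ and $M_k=M_k^{(n)}(h)$. By Lemmas \ref{moments} (1) and \ref{equiv}, we have $M_k=\sigma_kM_1$. Multiplication by $p$ on $\Q_p/p^n\Z_p$ is the projection to $\Q_p/p^{n-1}\Z_p$ followed by an isomorphism. It is therefore enough to prove $\sigma_pM_1=0$. For this we may replace $f$ by any power $f^q$.

\medskip
\noindent
\underline{{\bf STEP 1.}}\quad Let $S\subset \cB_n$ be the image of $A_n\langle t^{\pinf}\rangle[\![X]\!]$ under $X\mapsto p/(1-t)$. We show that $p\log[h]\in S$, after replacing $f$ by a power.

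By \eqref{newton} we have $f=\sum c_a(x-1)^{m-a}$, with $c_a\in\cO_F$ and $v(c_a)\ge p^{n+1}a$. Hence $h=H(w)$, where
$$
w=\frac{Y^{p^n}t}{1-t},\qquad H(W)=\sum_ac_aY^{-p^na}W^a.
$$
For $a>0$, the coefficient of $W^a$ has valuation at least $(1-1/p)v(c_a)$. These numbers are positive and tend to infinity. After replacing $f$ by a power $f^q$, we thus have $H\in 1+Y^{p^n}\cO_F\langle W^{\pinf}\rangle$.

The lift of $H$ then lies in $1+pA_n\langle W^{\pinf}\rangle$. So $\log[H]=\sum_{a>0}b_aW^a$, with $b_a\in A_n$ tending to $0$. Functoriality gives
$$
\log[h]=\sum_{a>0}b_a[w^a].
$$
Since $A_n\langle t^{\pinf}\rangle[\![X]\!]$ is $p$-adically complete, it suffices to show that $p[w^a]\in S$ for each $a>0$.

We have $[1-t]=1-t-pG$ with $G\in \Z_p\langle t^{\pinf}\rangle$. Hence
$$
\frac{p}{[1-t]}=\sum_{i\ge 0}G^i\left(\frac{p}{1-t}\right)^{i+1}\in S.
$$
Put $l=\lceil a\rceil$. Since $[Y^{p^n}]\in pA_n$, we have $[Y^{p^na}]\in p^{l-1}A_n$. Therefore
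$$
p[w^a]=\frac{[Y^{p^na}]}{p^{l-1}}\cdot t^a\,[(1-t)^{l-a}]\cdot\left(\frac{p}{[1-t]}\right)^l\in S.
$$

\medskip
\noindent
\underline{{\bf STEP 2.}}\quad We show that $k\mapsto\sigma_kM_1$ is analytic on $p\Z_p$.

Write $p\log[h]=\sum_{i\ge 0}\alpha_ip^i(1-t)^{-i}$ with $\alpha_i\in A_n\langle t^{\pinf}\rangle$. Discard all terms whose exponent of $t$ is not an integer. This operation is $A_n[\![t]\!]$-linear and $p$-adically continuous, and it replaces each $\alpha_i$ by an element of $A_n\langle t\rangle=A_n\langle 1-t\rangle$. The result therefore has the form
$$
\sum_{k\ge 0}\beta_kt^k+\sum_{l\ge 1}\frac{\gamma_l}{(1-t)^l},\qquad \beta_k\to 0,\quad \gamma_l\in p^lA_n.
$$
Comparing the coefficients of $t^k$, we get for all integers $k\ge 1$
$$
-p\,\sigma_kM_1=k\beta_k+\Phi(k),\qquad \Phi(k)=k\sum_{l\ge 1}\gamma_l\binom{k+l-1}{l-1}.
$$
Both $\sigma_kM_1$ and $\Phi(k)$ are continuous in $k\in \Z_p$. The integers beyond any given bound are dense in $\Z_p$, and $\beta_k\to 0$. Hence $-p\,\sigma_kM_1=\Phi(k)$ for all $k\in\Z_p$.

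Now put $k=p\kappa$. The polynomial
$$
\binom{p\kappa+l-1}{l-1}=\prod_{j=1}^{l-1}\Big(1+\frac{p\kappa}{j}\Big)
$$
has coefficients of $p$-adic valuation at least $-v_p(\lfloor (l-1)/p\rfloor!)\ge -l/2$. Since $\gamma_l\in p^lA_n$, the function $\Phi(p\kappa)$ is given by a series in $A_n[1/p]\langle\kappa\rangle$. It vanishes at $\kappa=0$.

\medskip
\noindent
\underline{{\bf STEP 3.}}\quad Fix $y\in \Q_p/p^n\Z_p$, and let $\psi(\kappa)$ be the coefficient of $e(y)$ in $\sigma_{p\kappa}M_1$. By Step 2, we have $\psi\in\Q_p\langle\kappa\rangle$ and $\psi(0)=0$. For $\kappa\in\Z_p^{\times}$, the value $\psi(\kappa)$ is the coefficient of $e(y/\kappa)$ in $\sigma_pM_1$. So $\psi$ is constant near $\kappa=1$. A non-zero element of $\Q_p\langle\kappa\rangle$ has finitely many zeros in $\Z_p$, so $\psi$ is constant, and hence zero. Taking $\kappa=1$ and varying $y$, we obtain $\sigma_pM_1=0$.
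\end{proof}

\begin{proposition}
\label{first}
If $f$ is monic and $Z(f)\subset\ve^{\Z_p}$, then for all $n\ge 0$
$$
M_1^{(n)}(f^*)=\sum_{a=0}^{p^n-1}\mu_f(a+p^n\Z_p)\,e(a).
$$
\end{proposition}

\begin{proof}
By Proposition \ref{factor} we can write $f=\prod_{0\le a<p^{n+2}}f_a$. Here $f_a$ is monic of degree $m_a=\mu_f(a+p^{n+2}\Z_p)$, with zeros in $\ve^{a+p^{n+2}\Z_p}$. The element $g_a(x)=\ve^{-am_a}f_a(\ve^ax)$ is monic, with zeros in $\ve^{p^{n+2}\Z_p}$, and $f_a^*(t)=g_a^*(\ve^at)$. Lemmas \ref{near} and \ref{moments} (3) give $M_1^{(n)}(f_a^*)=m_ae(a)$. It remains to sum over $a$.
\end{proof}

\subsection{Proofs of Theorems \ref{DT} and \ref{HT}}

\begin{proof}[Proof of Theorem \ref{DT}]
Let $f\ne 0$ satisfy $Z(f)\subset\ve^{\Z_p}$. By Lemma \ref{prep} we may assume that $f$ is monic, say of degree $m$. Fix $j\ge 0$. Choose a finite truncation $h_0\in\cP_1$ of $f^*$ with $f^*\equiv h_0\bmod Y^{p^j}$, and choose $q$ with $h_0^q\in \cO_F[t]$. For $n\ge j$ we have
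$$
(f^*/h_0)^{p^{n-j}}\equiv 1\bmod Y^{p^n}.
$$
Parts (1) and (2) of Lemma \ref{moments} now give
$$
M_1^{(n)}(f^*)=M_1^{(n)}(h_0)+M_1^{(n)}(f^*/h_0)\in q^{-1}A_n+p^{j-n}A_n.
$$
By Proposition \ref{first}, we obtain $p^n\mu_f(a+p^n\Z_p)\in p^j\Z_p$ for all $a$ as soon as $p^{n-j}\ge q$. This proves \eqref{growth}.

For such $n$, the numbers $\mu_f(a+p^n\Z_p)$ lie in $\Z[1/p]_{\ge 0}\cap p^{j-n}\Z_p=p^{j-n}\Z_{\ge 0}$, and their sum is $m$. So at most $mp^{n-j}$ of them are non-zero. By Proposition \ref{factor} (1), the Haar measure of $Z(f)$ is at most $mp^{-j}$. Since $j$ is arbitrary, it is zero.

Conversely, suppose that $\mu$ satisfies \eqref{growth}. Put
$$
g_n=\prod_{a=0}^{p^n-1}(x-\ve^a)^{\mu(a+p^n\Z_p)}.
$$
Fix $j$. For large $n$, the number $q=p^{n+1-j}$ clears the denominators of all the values $\mu(a+p^{n+1}\Z_p)$. Then $g_{n+1}^q\equiv g_n^q\bmod Y^{p^n}$, so $v(g_{n+1}-g_n)\ge p^{j-1}$. Hence the $g_n$ converge to a monic $f$. By \eqref{stable}, for each disc $D$ we have $\mu_f(D)=\mu_{g_n}(D)$ for all large $n$. It follows that $Z(f)\subset \ve^{\Z_p}$ and $\mu_f=\mu$.
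\end{proof}

\begin{proof}[Proof of Theorem \ref{HT}]
If $P$ is a unit times a monomial, the same monomial in $x_1,\dots,x_d$ defines the set.

Suppose that $P$ is not of this form. The Tate algebra $K\langle T_1,\dots,T_d\rangle$ is factorial. We may therefore assume that $P$ is square-free, with an irreducible factor $Q$ that is not associated to any $T_i$. Some derivative $\partial P/\partial T_i$ is not divisible by $Q$. Otherwise $Q$ would divide all its own first derivatives, and hence all its higher derivatives. Its Taylor series at any of its zeros would then vanish, which is impossible.

We may take $i=1$. By the Nullstellensatz, $Q$ has a zero $\alpha\in\cO_K^d$ at which $T_1\cdots T_d\,\partial P/\partial T_1$ does not vanish. Choose $z\in\D^d$ with $z_i^{\sharp}=\alpha_i$ for all $i$.

Assume that the set in the theorem is the zero set of $\tilde f$, and put $f(x)=\tilde f(x,z_2,\dots,z_d)\in R$. The series $P(T,\alpha_2,\dots,\alpha_d)$ is non-zero, so it has finitely many zeros in $\cO_K$. Hence $Z(f)$ is a finite union of fibres of $\sharp\colon\D\to\cO_K$. These fibres are compact and disjoint, and in particular $f\neq 0$. The fibre over $\alpha_1\ne 0$ is $z_1\ve^{\Z_p}$, where $\ve=(1,\zeta_p,\zeta_{p^2},\dots)$.

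Apply Lemma \ref{prep}, and then Proposition \ref{factor} with discs of large depth. We obtain a monic factor $f_1$ of $f$ with $Z(f_1)=z_1\ve^{p^n\Z_p}$ for some $n$. Then $f_1(z_1x)$ is a non-zero element of $R$ with zero set $\ve^{p^n\Z_p}$. This set has positive Haar measure in $\ve^{\Z_p}$, contrary to Theorem \ref{DT}.
\end{proof}

\begin{thebibliography}{1000}

\bibitem[AV]{AV}
Yvette Amice and Jacques V\'elu,
\emph{Distributions $p$-adiques associ\'ees aux s\'eries de Hecke},
Ast\'erisque {\bf 24--25} (1975), 119--131.

\bibitem[BR]{BR}
Matthew Baker and Robert Rumely,
\emph{Potential theory and dynamics on the Berkovich projective line},
Math.\ Surveys Monogr.\ {\bf 159}, Amer.\ Math.\ Soc., 2010.

\bibitem[BC]{BC}
Laurent Berger and Pierre Colmez,
\emph{Th\'eorie de Sen et vecteurs localement analytiques},
Ann.\ Sci.\ \'Ec.\ Norm.\ Sup\'er.\ (4) {\bf 49} (2016), 947--970.

\bibitem[Be]{Be}
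Vladimir Berkovich,
\emph{Spectral theory and analytic geometry over non-Archimedean fields},
Math.\ Surveys Monogr.\ {\bf 33}, Amer.\ Math.\ Soc., 1990.

\bibitem[BS]{BS}
Bhargav Bhatt and Peter Scholze,
\emph{Prisms and prismatic cohomology},
Ann.\ of Math.\ (2) {\bf 196} (2022), 1135--1275.

\bibitem[FM]{FM}
Jean Fresnel and Bernard de Mathan,
\emph{Alg\`ebres $L^1$ $p$-adiques},
Bull.\ Soc.\ Math.\ France {\bf 106} (1978), 225--260.

\bibitem[Gl]{Gl}
Ian Gleason,
\emph{Perfectoid Nullstellensatz: Results and counterexamples},
arXiv:2212.01901.

\bibitem[Gr]{Gr}
Laurent Gruson,
\emph{Th\'eorie de Fredholm $p$-adique},
Bull.\ Soc.\ Math.\ France {\bf 94} (1966), 67--95.

\bibitem[La]{La}
Michel Lazard,
\emph{Les z\'eros des fonctions analytiques d'une variable sur un corps valu\'e complet},
Publ.\ Math.\ IH\'ES {\bf 14} (1962), 47--75.

\bibitem[Sc1]{Sc1}
Peter Scholze,
\emph{Perfectoid spaces},
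Publ.\ Math.\ IH\'ES {\bf 116} (2012), 245--313.

\bibitem[Sc2]{Sc2}
Peter Scholze,
\emph{On torsion in the cohomology of locally symmetric varieties},
Ann.\ of Math.\ (2) {\bf 182} (2015), 945--1066.

\bibitem[Ta]{Ta}
John Tate,
\emph{$p$-divisible groups},
in Proc.\ Conf.\ Local Fields (Driebergen, 1966), Springer, Berlin, 1967, 158--183.

\end{thebibliography}
\end{document}
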